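\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathbb{S}^{n-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\title[Conical kernels without antilocality]{On the Calder\'on problem for stable operators with conical kernels, without antilocality}
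\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the partial data Calder\'on problem for $L+q$, where $L$ is a symmetric $2s$-stable operator whose kernel is supported in a double cone. Covi, Garc\'ia-Ferrero and R\"uland proved uniqueness under the assumption that $L$ is directionally antilocal, and left open whether this assumption always holds. We show that it does not, and that their theorem is false without it. We then prove uniqueness results which do not use it. For every pointed cone and every integrable angular density, the data determine $q$ along all lines which meet both measurement sets and have an extreme direction of the cone. For a generic density, the geometric conditions of the earlier theorem alone imply uniqueness if $n\geq 3$, and also if $n=2$ and the two measurement sets coincide. We further obtain Runge approximation and single measurement results with bounded measurement sets.
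\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fractional Calder\'on problem asks for the potential in the equation $((-\Delta)^s+q)u=0$ in a bounded domain, given measurements in the exterior. It is uniquely solvable with data on arbitrary open sets \cite{GSU20}, and a single measurement often suffices \cite{GRSU20}. Both facts rest on antilocality: if $u$ and $(-\Delta)^su$ vanish on a common open set, then $u=0$.

Generators of anisotropic stable processes, whose jumps may be confined to a cone, cannot be this rigid. Covi, Garc\'ia-Ferrero and R\"uland \cite{CGR22} developed the inverse problem for these operators. They proved uniqueness under a directional form of antilocality, which enters their theorem as a hypothesis. In this article we determine what can be said without that hypothesis:
\begin{itemize}
\item It cannot simply be deleted. Both antilocality and uniqueness fail for certain smooth densities (Proposition \ref{prop:fail} and Theorem \ref{thm:counter}).
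\item If the cone is pointed, then for \emph{every} kernel the potential is determined along the lines which leave the measurement set in an extreme direction of the cone (Theorem \ref{thm:edge}). A stronger geometric condition gives Runge approximation and single measurement uniqueness (Theorem \ref{thm:runge}).
\item For a \emph{generic} kernel and $n\geq3$, the uniqueness theorem of \cite{CGR22} holds with the antilocality hypothesis deleted (Theorem \ref{thm:generic}).
\item If antilocality is assumed, the geometric conditions of \cite{CGR22} can be relaxed substantially (Theorem \ref{thm:anti}).
\end{itemize}

\subsection{The direct problem}
Let $n\geq2$ and $s\in(0,1)$, and let $\cC\subset\R^n\setminus\{0\}$ be a non-empty, open, convex cone. We call $a\in L^1(\Ss)$ \emph{admissible} if it is even, positive a.e.\ on $(\cC\cup-\cC)\cap\Ss$ and zero elsewhere. These are the conditions (A1)--(A3) of \cite{CGR22}. We set
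\[
Lu(x):=\frac12\int_{\R^n}\big(2u(x)-u(x+z)-u(x-z)\big)K(z)\,dz,\qquad K(z):=\frac{a(z/|z|)}{|z|^{n+2s}} .
\]
This is a Fourier multiplier with symbol
\[
\ell(\zeta)=c_s\int_{\Ss}|\zeta\cdot\vt|^{2s}a(\vt)\,d\vt\simeq|\zeta|^{2s},\qquad c_s>0,
\]
and $Lu=-K*u$ outside the support of $u$. For $A\subset\R^n$ we write $\cC(A):=A+(\cC\cup-\cC)$.

Throughout, $\Omega$ is a bounded Lipschitz open set and $\Omega_e:=\R^n\setminus\oO$. Potentials are real, belong to $L^\infty(\Omega)$, and are such that zero is not a Dirichlet eigenvalue of $L+q$. For $f\in C_c^\infty(\Omega_e)$ there is then a unique $u_f\in f+\Hs$ with $(L+q)u_f=0$ in $\Omega$ \cite[Section 3]{CGR22}, and we define $\Lambda_qf:=Lu_f|_{\Omega_e}$. A \emph{window} is an open subset of $\Omega_e$. Given two windows, we ask what follows from
\begin{equation}\label{eq:data}
\Lambda_{q_1}f|_{W_2}=\Lambda_{q_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1).
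\end{equation}
The two Dirichlet-to-Neumann maps of \cite[Section 3.2]{CGR22} differ by an operator independent of $q$, so both lead to \eqref{eq:data}. We do not require $W_j\subset\cC(\Omega)$, but replacing $W_j$ by $W_j\cap\cC(\Omega)$ gives an equivalent condition (see Section \ref{sec:aless}).

\subsection{Antilocality in cones and its failure}
The following notion goes back to Ishikawa, see \cite{I88} and \cite[Definition 1.1]{CGR22}.

\begin{defi}\label{def:anti}
The operator $L$ is \emph{antilocal in cones} if every $u\in C_c^\infty(\R^n)$ with $u=Lu=0$ in an open set $U$ vanishes in $\cC(U)$.
\end{defi}

The main uniqueness result \cite[Theorem 3]{CGR22} states that \eqref{eq:data} implies $q_1=q_2$, provided $L$ is antilocal in cones and
\begin{equation}\label{eq:geom}
W_j\subset\cC(\Omega),\qquad \Omega\subset\cC(W_j),\qquad j=1,2 .
\end{equation}
Whether all admissible densities are antilocal in cones is left open there. The answer is negative.

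\begin{prop}[Failure of antilocality]\label{prop:fail}
\begin{itemize}
\item[$(i)$] For every circular cone there is a smooth admissible density for which $L$ is not antilocal in cones.
\item[$(ii)$] If $\cC$ is not a half-space, then for \emph{every} admissible density there are $u\in\bigcap_{r}H^r(\R^n)$ and a ball $U$ such that $u=Lu=0$ in $U$ but $u\not\equiv0$ in $\cC(U)$.
\end{itemize}
\end{prop}

By $(ii)$, the $H^r$ version of antilocality in \cite[Lemma 2.9]{CGR22} never holds for such cones. The proof of \cite[Theorem 3]{CGR22} involves only compactly supported functions and is not affected.

\subsection{The inverse problem}
We call $\cC$ \emph{pointed} if $\overline{\cC}$ contains no line. In this case $\cE$ denotes the set of unit vectors spanning extreme rays of $\overline{\cC}$. For a circular cone, and for a pointed cone in the plane, $\cE=\partial\cC\cap\Ss$.

\begin{thm}[Uniqueness for all kernels]\label{thm:edge}
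Let $\cC$ be pointed and let $a$ be admissible. Then \eqref{eq:data} implies that $q_1=q_2$ a.e.\ in
\[
\Omega\cap\bigcup_{\theta\in\cE}\big((W_1+\R\theta)\cap(W_2+\R\theta)\big).
\]
\end{thm}

No regularity of $a$ or of $\partial\cC$ is needed, $a$ may vanish arbitrarily fast at $\partial\cC$, and the windows may be arbitrarily small. The following global statement is close in form to \eqref{eq:geom}.

\begin{cor}\label{cor:needle}
Let $\cC$ be pointed with $\cE=\partial\cC\cap\Ss$ and let $a$ be admissible. Let $W_1=W_2=W$ be connected, with $\Omega\subset\cC(W)$ and $W\not\subset\cC(\Omega)$. Then \eqref{eq:data} implies $q_1=q_2$.
\end{cor}

Thus antilocality can be replaced by the requirement that the window be connected and reach out of the domain of dependence. An arbitrarily thin neighbourhood of a suitable segment will do. For most kernels all directions of the cone can be used, and $\cC$ need not be pointed.

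\begin{thm}[Uniqueness for generic kernels]\label{thm:generic}
Let $\cA$ be the set of even, non-negative functions vanishing outside $\cC\cup-\cC$, either in $L^1(\Ss)$ or in $C^\infty(\Ss)$. There is a residual subset of $\cA$, consisting of admissible densities and depending only on $n$, $s$ and $\cC$, for which the following holds. If $n\geq3$, or if $n=2$ and $W_1=W_2$, then \eqref{eq:data} implies
\[
q_1=q_2\quad\text{a.e.\ in }\Omega\cap\cC(W_1)\cap\cC(W_2).
\]
In particular, $q_1=q_2$ under the conditions \eqref{eq:geom}.
\end{thm}

The next result shows that ``generic'' cannot be replaced by ``all'' in Theorem \ref{thm:generic}, and that $\cE$ cannot be replaced by $\cC$ in Theorem \ref{thm:edge}.

\begin{thm}[Non-uniqueness]\label{thm:counter}
Let $\cC=\{z:z_1>\alpha|z|\}$ with $0\leq\alpha<1$, and let $\Omega=B_1(0)$. Let $W\Subset\Omega_e$ be a window such that no line with direction in $\partial\cC$ meets both $\overline W$ and $\oO$. Then there is a smooth admissible density such that
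\[
\Lambda_qf|_W=\Lambda_{q\circ R}f|_W\qquad\text{for all }f\in C_c^\infty(W),
\]
for every potential $q$ and every orthogonal map $R$ which fixes the $z_1$-axis pointwise.
\end{thm}

Every non-empty bounded window with $\oO-\overline W\subset\cC$ satisfies both this hypothesis and \eqref{eq:geom}. For $\alpha>0$, Theorems \ref{thm:edge} and \ref{thm:counter} complement each other. If a line with direction in $\partial\cC$ joins $W$ to $\Omega$, then $q$ is determined near that line for every kernel. If no such line joins their closures, then uniqueness fails for some kernel.

We say that $W$ \emph{screens} $\Omega$ if there is $\theta\in\cE\cup-\cE$ such that every half-line $y+\R_+\theta$ with $y\in\oO$ meets $W$. Examples are an arbitrarily thin collar around $\Omega$, and an arbitrarily thin plate which catches the shadow of $\oO$ in the direction $\theta$.

\begin{thm}[Runge approximation and single measurement uniqueness]\label{thm:runge}
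Let $\cC$ be pointed, let $a$ be admissible and let $W$ screen $\Omega$.
\begin{itemize}
\item[$(i)$] The set $\{u_f-f:f\in C_c^\infty(W)\}$ is dense in $\Hs$. If $W_1$ and $W_2$ both screen $\Omega$, possibly in different directions, then \eqref{eq:data} implies $q_1=q_2$.
\item[$(ii)$] Let $\Omega$ be connected and let $L+q_1$ be positive definite on $\Hs$, for instance $q_1\geq0$. Let $0\leq f\in C_c^\infty(\Omega_e)$ not vanish identically in $\cC(\Omega)$. If $\Lambda_{q_1}f=\Lambda_{q_2}f$ in $W$, then $q_1=q_2$.
\end{itemize}
\end{thm}

Finally, our test functions also strengthen \cite[Theorem 3]{CGR22} under its own structural hypothesis. The condition $\Omega\subset\cC(W_j)$ is needed there for Runge approximation, but it is not needed for uniqueness.

\begin{thm}[Uniqueness for antilocal kernels]\label{thm:anti}
Let $a$ be admissible and let $L$ be antilocal in cones. If $\cC(W_1)\cap\cC(W_2)$ meets every component of $\Omega$, then \eqref{eq:data} implies $q_1=q_2$.
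\end{thm}

\begin{rmk}
Several questions remain open. We do not prove Theorem \ref{thm:generic} for $n=2$ and unrelated windows. We do not know whether, in Theorems \ref{thm:edge} and \ref{thm:generic}, the potential is also determined outside the stated sets. Nor do we decide whether some admissible density with a pointed cone satisfies Definition \ref{def:anti}.
\end{rmk}

\subsection{Relation to the literature}
The closest work is \cite{CGR22}, from which we take the setting. For a general density, the rigidity needed there is verified only for the unbounded window $\cC(\Omega)\setminus\oO$ \cite[Proposition 1.4]{CGR22}. Bounded windows are treated for densities which are constant on each half of the cone \cite[Section 5]{CGR22}.

Antilocality of powers of elliptic operators with analytic coefficients is due to Liess \cite{L82}. Berger and Schilling \cite{BS26} characterize unique continuation for L\'evy operators by a density property of translates of the L\'evy measure. They observe that it fails if the kernel is locally polynomial or exponential, and Proposition \ref{prop:fail}$(i)$ is a homogeneous example of the same kind. Lin \cite{Lin26} studies the complementary problem of recovering the density $a$. Positivity is used in single measurement problems for the fractional Laplacian in \cite{HL26}.

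Our proofs of Theorems \ref{thm:edge} and \ref{thm:generic} do not pass through Runge approximation. We only produce high frequency wave packets inside $\Omega$. Oscillating solutions of fractional equations are used in a different, high energy, setting in \cite{CHS24}. The key Lemma \ref{lem:water} is a version of Kashiwara's watermelon theorem with the roles of position and frequency exchanged. We prove it by the maximum principle argument which was used for the linearized local Calder\'on problem in \cite{DKSU09}.

\subsection{Outline of the article}
Section \ref{sec:pre} reduces uniqueness to the construction of wave packets. Section \ref{sec:edge} constructs them along the edges of the cone, and Section \ref{sec:inv} deduces Theorems \ref{thm:edge}, \ref{thm:runge} and \ref{thm:anti}. Generic kernels are treated in Section \ref{sec:generic}, and the counterexamples in Section \ref{sec:examples}.

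\section{Preliminaries}\label{sec:pre}

\subsection{Notation and function spaces}
The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and $H^{-s}(\Omega)$ is its dual. Functions may be complex valued, and $(\cdot,\cdot)$ denotes the extensions of the $L^2$ inner product. The embeddings $\Hs\subset L^2(\Omega)\subset H^{-s}(\Omega)$ are compact. We write $D=-i\nabla$ and
\[
E_\zeta(x):=e^{i\zeta\cdot x},\qquad \Phi_\lambda(x):=\Big(\frac{\lambda}{2\pi}\Big)^{n/2}e^{-\lambda x\cdot x/2},\qquad\text{so that}\quad \widehat{\Phi}_\lambda(\eta)=e^{-|\eta|^2/(2\lambda)} .
\]

\subsection{The Alessandrini identity}\label{sec:aless}
Let $G_q:H^{-s}(\Omega)\to\Hs$ be the inverse of $L+q$. It is a symmetric isomorphism, and $u_f=f-G_q(Lf|_\Omega)$. Hence
\begin{equation}\label{eq:DN}
(\Lambda_qf_1,f_2)=(Lf_1,f_2)-\big(G_q(Lf_1|_\Omega),Lf_2|_\Omega\big),\qquad f_1,f_2\in C_c^\infty(\Omega_e).
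\end{equation}
Given two potentials, we put
\[
Q:=q_1-q_2,\qquad G_j:=G_{q_j},\qquad T:=G_1-G_2=-G_2QG_1 .
\]
For a window $W$, let $X(W)$ be the closure of $\{Lf|_\Omega:f\in C_c^\infty(W)\}$ in $H^{-s}(\Omega)$. Its annihilator is
\[
N(W):=\{w\in\Hs: Lw=0\text{ in }W\}.
\]
By \eqref{eq:DN}, condition \eqref{eq:data} is equivalent to
\begin{equation}\label{eq:aless}
(Tg_1,g_2)=0\qquad\text{for all }g_1\in X(W_1),\ g_2\in X(W_2).
\end{equation}
By the Hahn--Banach theorem,
\begin{equation}\label{eq:dist}
\dist(g,X(W))=\sup\big\{|(w,g)|:\ w\in N(W),\ \|w\|_{H^s}\leq1\big\}.
\end{equation}
For $w\in\Hs$, the restriction $Lw|_{\Omega_e}=-K*w$ is a function which vanishes outside $\cC(\Omega)$. Therefore $W$ and $W\cap\cC(\Omega)$ give the same spaces $N$ and $X$.

\subsection{Wave packets}
For $b\in L^1(\Ss)$ define
\[
m_b(\zeta):=\int_{\Ss}(\zeta\cdot\vt)_+^{2s}\,b(\vt)\,d\vt .
\]
Since $a$ is even, $\ell$ is of this form. Peetre's inequality gives
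\begin{equation}\label{eq:peetre}
\|E_\zeta\phi\|_{H^{\pm s}}\leq C|\zeta|^{\pm s}\|\phi\|_{H^s},\qquad|\zeta|\geq1 .
\end{equation}

\begin{lem}\label{lem:symbol}
If $b\in L^1(\Ss)$ and $\phi\in C_c^\infty(\R^n)$, then $\|(m_b(D)-m_b(\zeta))E_\zeta\phi\|_{H^{-s}(\R^n)}\to0$ as $|\zeta|\to\infty$.
\end{lem}

\begin{proof}
We have $|m_b(\zeta+\eta)-m_b(\zeta)|\leq C(|\eta|^{2s}+|\zeta|^{2s-1}|\eta|)$, where the second term is needed only if $s>\frac12$. Moreover $\langle\zeta+\eta\rangle^{-s}\leq C\langle\zeta\rangle^{-s}\langle\eta\rangle^s$. So the norm is at most $C(|\zeta|^{-s}+|\zeta|^{s-1})\|\phi\|_{H^3}$.
\end{proof}

\begin{lem}\label{lem:test}
Let $\phi_1,\phi_2\in C_c^\infty(\Omega)$ be real and let $|\zeta_k|\to\infty$. Suppose that $g_{j,k}\in H^{-s}(\Omega)$ satisfy $(Tg_{1,k},g_{2,k})=0$ and
\[
\|g_{j,k}-\ell(\zeta_k)E_{\zeta_k}\phi_j\|_{H^{-s}(\Omega)}\to0,\qquad j=1,2 .
\]
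Then $\int_\Omega Q\phi_1\phi_2\,dx=0$.
\end{lem}

\begin{proof}
Let $p_{j,k}:=E_{\zeta_k}\phi_j$. The functions $q_jp_{j,k}$ tend to zero weakly in $L^2(\Omega)$, hence in the norm of $H^{-s}(\Omega)$. By Lemma \ref{lem:symbol}, $g_{j,k}-(L+q_j)p_{j,k}\to0$ in $H^{-s}(\Omega)$, and so $G_jg_{j,k}-p_{j,k}\to0$ in $L^2(\Omega)$. It follows that
\[
0=-(Tg_{1,k},g_{2,k})=(QG_1g_{1,k},G_2g_{2,k})\longrightarrow\int_\Omega Q\phi_1\phi_2\,dx .\qedhere
\]
\end{proof}

We also record a geometric fact.

\begin{lem}\label{lem:conn}
If $O\subset\Omega$ is open and $\Omega\cap\cC(O)\subset O$, then $O$ is a union of components of $\Omega$.
\end{lem}

\begin{proof}
Let $x\in\Omega\cap\overline O$ and choose $z\in\Omega\cap(x+\cC)$. Since $\cC$ is open, $z\in\cC(O)$, and so $z\in O$. Then $x\in\cC(O)$, and so $x\in O$. Thus $O$ is closed in $\Omega$.
\end{proof}

\section{Propagation along the Edges of the Cone}\label{sec:edge}

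In this section $\cC$ is pointed, $a$ is admissible and $\Sigma:=\overline{\cC}\cap\Ss$. The idea is to replace $L$, near a point of the window, by a multiplier whose symbol vanishes on a ball. Exponential decay then propagates along the normal to this ball.

\subsection{Round edges}
We call $\theta\in\Sigma$ a \emph{round edge} if there is a unit vector $\nu$ such that
\begin{equation}\label{eq:round}
\kappa:=\nu\cdot\theta=\min_{\vt\in\Sigma}\nu\cdot\vt>0 .
\end{equation}
In other words, $\overline{\cC}$ lies in a circular cone and touches its boundary along $\theta$. Note that $\kappa<1$. The following is a variant of Straszewicz's theorem.

\begin{lem}\label{lem:round}
Every $\theta_0\in\cE$ is a limit of round edges.
\end{lem}

\begin{proof}
Let $U$ be a small open neighbourhood of $\theta_0$. Since $\cC$ is pointed, there is $\nu_0$ with $\nu_0\cdot\vt\geq1$ on $\Sigma$, and the convex cone generated by $\Sigma\setminus U$ is closed. This cone does not contain the extreme direction $\theta_0$. Hence there is $\eta$ with $\eta\cdot\theta_0<0$ and $\eta\cdot\vt\geq0$ on $\Sigma\setminus U$.

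Let $t_*>0$ be the least $t$ for which $(\eta+t\nu_0)\cdot\vt\geq0$ on $\Sigma$. For $t=t_*$ this function has minimum zero on $\Sigma$ and is at least $t_*$ on $\Sigma\setminus U$. For slightly larger $t$ it is positive on $\Sigma$ and attains its minimum in $U$.
\end{proof}

For the rest of the section we fix a round edge $\theta$, with $\nu$ and $\kappa$ as in \eqref{eq:round}, and set
\[
\omega:=\kappa\theta-\nu,\qquad \xi_\sigma:=\omega+\sigma\theta\quad(\sigma>0).
\]
For an even $b\in L^1(\Ss)$ supported in $\Sigma\cup-\Sigma$ we write $K_b(z):=b(z/|z|)|z|^{-n-2s}$ and $m_b^+:=m_{b\mathbf 1_\Sigma}$. We abbreviate $m:=m_a^+$. If $|\zeta+\nu|<\kappa$, then $\zeta\cdot\vt<0$ on $\Sigma$. On the other hand, $\xi_\sigma\cdot\theta=\sigma>0$, and $a>0$ on a set of positive measure in every neighbourhood of $\theta$. Therefore
\begin{equation}\label{eq:m}
m_b^+=0\ \text{ on }B_{\lambda\kappa}(-\lambda\nu)\text{ for all }\lambda>0,\qquad m(\xi_\sigma)>0 .
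\end{equation}

\subsection{A one-sided multiplier}

\begin{lem}\label{lem:onesided}
There is a constant $c_0\neq0$ with the following properties, for every $b$ as above.
\begin{itemize}
\item[$(i)$] Outside the origin, the convolution kernel of $m_b^+(D)$ equals $c_0K_b$ on $\{\nu\cdot z>0\}$ and $c_0e^{-i\pi(1+2s)}K_b$ on $\{\nu\cdot z\leq0\}$.
\item[$(ii)$] For $x_0\in\Omega_e$ there are $r>0$ and a smooth function $\beta$ with $|\beta|=1$ and bounded derivatives, both independent of $b$, such that
\[
m_b^+(D)(\beta w)=c_0\,K_b*w\quad\text{in }B_r(x_0)\qquad\text{for all }w\in\Hs .
\]
\end{itemize}
\end{lem}

\begin{proof}
The inverse Fourier transform of $\tau_+^{2s}$ on $\R$ is $c_0(\rho+i0)^{-1-2s}$, where $c_0=\Gamma(1+2s)e^{i\pi(1+2s)/2}/(2\pi)$. Thus, for test functions $v$,
\[
(\vt\cdot D)_+^{2s}v(x)=c_0\int_\R(\rho+i0)^{-1-2s}v(x-\rho\vt)\,d\rho .
\]
For $\rho<0$ we have $(\rho+i0)^{-1-2s}=e^{-i\pi(1+2s)}|\rho|^{-1-2s}$. Integrating against $b(\vt)\,d\vt$ over $\Sigma$ and using polar coordinates gives $(i)$.

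For $(ii)$ let $d:=\dist(x_0,\oO)$ and $r:=\kappa d/3$. Choose $\psi\in C^\infty(\R;\R)$ with $\psi=0$ on $(-\infty,-r]$ and $\psi=1$ on $[r,\infty)$, and put
\[
\beta(y):=\exp\big(i\pi(1+2s)\,\psi(\nu\cdot(y-x_0))\big).
\]
Let $x\in B_r(x_0)$ and $y\in\oO$ satisfy $K_b(x-y)\neq0$. Then $|\nu\cdot(x-y)|\geq\kappa(d-r)\geq2r$. If $\nu\cdot(x-y)>0$, this forces $\beta(y)=1$. Otherwise it forces $\beta(y)=e^{i\pi(1+2s)}$. In both cases $\beta(y)$ cancels the phase in $(i)$.
\end{proof}

\subsection{Propagation of exponential decay}
We use the two-constants theorem \cite[Section 4.3]{R95} in the following form. Let $F$ be holomorphic near a closed horizontal strip, with $|F|\leq M$ on the strip and $|F|\leq\epsilon M$ on a boundary segment $I$. Then $|F(t)|\leq\epsilon^{\mu(t)}M$, where $\mu(t)$ is the harmonic measure of $I$ at $t$.

\begin{lem}\label{lem:water}
Let $x_0\in\R^n$, $r>0$ and $y\in x_0+\R\theta$. For every sufficiently small $\sigma>0$ there are $c,C>0$ such that the following holds. If $J\in H^{-s}(\R^n)$ vanishes in $B_r(x_0)$ and $\widehat J=0$ on $B_{\lambda\kappa}(-\lambda\nu)$ for all $\lambda>0$, then
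\[
\big|\Phi_\lambda*(E_{-\lambda\xi_\sigma}J)\big|\leq Ce^{-c\lambda}\|J\|_{H^{-s}}\quad\text{in }B_{r/2}(y),\qquad\lambda\geq1 .
\]
\end{lem}

\begin{proof}
Assume $\|J\|_{H^{-s}}=1$. For $x\in B_{r/2}(x_0)$ consider the entire function
\[
F(t):=\big(\Phi_\lambda*(E_{-\lambda\omega}J)\big)(x+t\theta)=(2\pi)^{-n}\int_{\R^n}e^{i(x+t\theta)\cdot\eta-|\eta|^2/(2\lambda)}\,\widehat J(\lambda\omega+\eta)\,d\eta .
\]
All constants below are independent of $x$, $J$ and $\lambda$.

\emph{Step 1: Three bounds.} Completing the square and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:a}
|F(t)|\leq C\lambda^ne^{\lambda(\Imm t)^2/2}\qquad\text{for }|\Imm t|\leq1 .
\end{equation}
Next, $-\nu=\omega-\kappa\theta$. So on the support of the integrand $|\eta+\lambda\kappa\theta|\geq\lambda\kappa$, which means that $-\theta\cdot\eta\leq|\eta|^2/(2\lambda\kappa)$. For $0\leq\Imm t\leq\kappa/2$ the exponential in the integrand therefore has modulus at most $e^{-|\eta|^2/(4\lambda)}$, and
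\begin{equation}\label{eq:b}
|F(t)|\leq C\lambda^n\qquad\text{for }0\leq\Imm t\leq\kappa/2 .
\end{equation}
Finally, for real $t$ with $|t|\leq r/4$, the point $x+t\theta$ has distance at least $r/4$ from $\supp J$. The Gaussian decay of $\Phi_\lambda$ and its derivatives gives
\begin{equation}\label{eq:c}
|F(t)|\leq Ce^{-c\lambda}\qquad\text{for }t\in[-r/4,r/4].
\end{equation}

\emph{Step 2: Propagation.} Write $y=x_0+t_0\theta$ and let $I:=\{|\Ree t-t_0|\leq1,\ \Imm t=\kappa/4\}$. By \eqref{eq:b}, \eqref{eq:c} and the two-constants theorem, $|F|\leq C\lambda^ne^{-c_1\lambda}$ on $I$ for some $c_1>0$.

Now let $0<\sigma\leq\kappa/4$ and consider the strip $-2\sigma\leq\Imm t\leq\kappa/4$. On it $|F|\leq C\lambda^ne^{2\sigma^2\lambda}$, by \eqref{eq:a} and \eqref{eq:b}. The harmonic measure of $I$ at the point $t_0-i\sigma$ is at least $c_2\sigma$, with $c_2>0$ independent of $\sigma$. Hence
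\[
|F(t_0-i\sigma)|\leq C\lambda^n\exp\big((2\sigma^2-c_1c_2\sigma)\lambda\big),
\]
which is exponentially small if $\sigma<c_1c_2/2$. To conclude, note that $\Phi_\lambda(z-i\sigma\theta)=e^{\lambda\sigma^2/2}e^{i\lambda\sigma\theta\cdot z}\Phi_\lambda(z)$, so that
\[
|F(t_0-i\sigma)|=e^{\lambda\sigma^2/2}\big|\big(\Phi_\lambda*(E_{-\lambda\xi_\sigma}J)\big)(x+t_0\theta)\big| .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:packet}
Let $W$ be a window and let $y\in\Omega\cap(W+\R\theta)$. There is a neighbourhood $V\subset\Omega$ of $y$ such that, for all sufficiently small $\sigma>0$ and all $\phi\in C_c^\infty(V)$,
\[
\dist\big(\ell(\lambda\xi_\sigma)E_{\lambda\xi_\sigma}\phi,\ X(W)\big)\to0\qquad\text{as }\lambda\to\infty .
\]
\end{prop}

\begin{proof}
Choose $x_0\in W\cap(y+\R\theta)$ and take $r$ and $\beta$ from Lemma \ref{lem:onesided}, decreasing $r$ so that $B_r(x_0)\subset W$. Let $V:=\Omega\cap B_{r/2}(y)$, let $\sigma$ be as in Lemma \ref{lem:water}, and write $\xi=\xi_\sigma$.

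Let $w\in N(W)$ with $\|w\|_{H^s}\leq1$, and put $J:=m(D)(\beta w)$. Then $\|J\|_{H^{-s}}\leq C$ and $J=-c_0Lw=0$ in $B_r(x_0)$. By \eqref{eq:m}, Lemma \ref{lem:water} applies to $J$. Set $\tilde\phi:=\beta\phi$. Since $|\beta|=1$ and $m$ is real, Lemma \ref{lem:symbol} gives
\[
m(\lambda\xi)\,(w,E_{\lambda\xi}\phi)=m(\lambda\xi)\,(\beta w,E_{\lambda\xi}\tilde\phi)=(J,E_{\lambda\xi}\tilde\phi)+o(1),
\]
uniformly in $w$. We split
\[
(J,E_{\lambda\xi}\tilde\phi)=\big(\Phi_\lambda*(E_{-\lambda\xi}J),\tilde\phi\big)+\big(J,E_{\lambda\xi}(\tilde\phi-\Phi_\lambda*\tilde\phi)\big).
\]
The first term is $O(e^{-c\lambda})$ by Lemma \ref{lem:water}. The second is $O(\lambda^{s-1})$, by \eqref{eq:peetre} and because $\|\tilde\phi-\Phi_\lambda*\tilde\phi\|_{H^s}=O(\lambda^{-1})$.

The quotient $\ell(\lambda\xi)/m(\lambda\xi)$ is independent of $\lambda$, and it is finite by \eqref{eq:m}. Thus $\ell(\lambda\xi)(w,E_{\lambda\xi}\phi)\to0$ uniformly in $w$, and the claim follows from \eqref{eq:dist}.
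\end{proof}

\section{Runge Approximation and the Inverse Problem}\label{sec:inv}

\subsection{Uniqueness for all kernels}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $y\in\Omega\cap(W_1+\R\theta)\cap(W_2+\R\theta)$ with $\theta\in\cE$. This condition is open in $\theta$, so by Lemma \ref{lem:round} we may replace $\theta$ by a round edge. We apply Proposition \ref{prop:packet} to both windows, with a common $V$ and $\sigma$. For each real $\phi\in C_c^\infty(V)$ we obtain $g_{j,k}\in X(W_j)$ with
\[
g_{j,k}-\ell(k\xi_\sigma)E_{k\xi_\sigma}\phi\to0\quad\text{in }H^{-s}(\Omega).
\]
By \eqref{eq:aless} and Lemma \ref{lem:test}, $\int Q\phi^2\,dx=0$. Hence $Q=0$ a.e.\ in $V$. Countably many such neighbourhoods cover the set in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:needle}]
Let $y\in\Omega$. The connected set $W$ meets both $\cC(\{y\})$ and its complement, so it meets $\partial\cC(\{y\})$. Since $y\notin W$, this gives $y\in W+\R\theta$ for some $\theta\in\partial\cC\cap\Ss=\cE$. Now apply Theorem \ref{thm:edge}.
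\end{proof}

\subsection{Runge approximation}

\begin{proof}[Proof of Theorem \ref{thm:runge}$(i)$]
It suffices to show that $N(W)=\{0\}$. Indeed, then $X(W)=H^{-s}(\Omega)$. The density statement follows because $G_q$ is an isomorphism, and uniqueness follows from \eqref{eq:aless} and Lemma \ref{lem:test}.

Exchanging $\cC$ and $-\cC$ if necessary, we may assume that the screening direction $\theta$ lies in $\cE$. Since $\oO$ is compact, the screening condition is open in $\theta$. So we may assume that $\theta$ is a round edge, and we use the notation of Section \ref{sec:edge}. Let $w\in N(W)$. We may assume that $w$ is real.

\emph{Step 1: Decay on all of $\oO$.} Fix $y\in\oO$. The screening condition, applied to the last point of $\oO$ on the line $y+\R\theta$, gives a point $x_0\in W$ on this line such that $x_0+[0,\infty)\theta$ misses $\oO$. Split $a=a_1+a_2$, where $a_1$ is the restriction of $a$ to the $\delta$-neighbourhoods of $\pm\theta$.

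Let $\delta$ and $r$ be small. If $x\in B_r(x_0)$, $y'\in\oO$ and $K_{a_1}(x-y')\neq0$, then $\nu\cdot(x-y')>0$. We apply Lemma \ref{lem:onesided}$(i)$ to $a_1$ and Lemma \ref{lem:onesided}$(ii)$ to $a_2$. This shows that
\[
J:=m_{a_1}^+(D)w+m_{a_2}^+(D)(\beta w)=m(D)w+m_{a_2}^+(D)(\beta w-w)
\]
equals $c_0K*w=0$ in $B_r(x_0)$. By \eqref{eq:m}, Lemma \ref{lem:water} applies to $J$.

For $\vt\in\Sigma$ with $|\vt-\theta|\geq\delta$ we have $\omega\cdot\vt\leq\kappa(\theta\cdot\vt-1)\leq-\kappa\delta^2/2$. So $m_{a_2}^+$ vanishes in a conic neighbourhood of $\omega$. For small $\sigma$ it follows, by taking Fourier transforms, that $\Phi_\lambda*\big(E_{-\lambda\xi_\sigma}m_{a_2}^+(D)(\beta w-w)\big)$ is exponentially small, uniformly on $\R^n$. Hence, for all small $\sigma$,
\begin{equation}\label{eq:decay}
\big|\Phi_\lambda*(E_{-\lambda\xi_\sigma}m(D)w)\big|\leq Ce^{-c\lambda}
\end{equation}
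in $B_{r/2}(y)$. By compactness we can fix $\sigma$ such that \eqref{eq:decay} holds on all of $\oO$.

\emph{Step 2: Positivity.} Write $\xi=\xi_\sigma$. We pair the function in \eqref{eq:decay} with $E_{-\lambda\xi}w$, which is supported in $\oO$. Plancherel's theorem gives
\[
\int_{\R^n}e^{-|\zeta-\lambda\xi|^2/(2\lambda)}\,m(\zeta)\,|\widehat w(\zeta)|^2\,d\zeta\leq Ce^{-c\lambda}.
\]
Here $m$ is non-negative, continuous and homogeneous, and $m(\xi)>0$. So for small $\epsilon>0$ the integral of $|\widehat w|^2$ over $B_{\epsilon\lambda}(\lambda\xi)$ is $O(e^{-c\lambda/2})$. Summing over $\lambda\in\N$, we find $c'>0$ and an open cone $S$ with $\int_Se^{c'|\zeta|}|\widehat w|^2\,d\zeta<\infty$. The same holds on $-S$, since $w$ is real.

For a.e.\ unit vector $\eta\in S$, the function $\rho\mapsto\widehat w(\rho\eta)$ is therefore square integrable on $\R$ with an exponential weight. Its inverse Fourier transform is then real analytic. It is also compactly supported, being the Radon transform of $w$ in the direction $\eta$. Hence it vanishes. Thus the entire function $\widehat w$ vanishes on $S$, and $w=0$.
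\end{proof}

\subsection{A single measurement}

\begin{proof}[Proof of Theorem \ref{thm:runge}$(ii)$]
The difference of the two solutions with datum $f$ lies in $N(W)=\{0\}$. So they coincide, and their common value $u$ satisfies $Qu=0$ in $\Omega$. It remains to show that $u>0$ a.e.\ in $\Omega$. We give the standard maximum principle argument, using
\[
(Lv,v')=\frac12\iint(v(x)-v(y))(v'(x)-v'(y))K(x-y)\,dx\,dy
\]
for real $v,v'\in H^s(\R^n)$.

The negative part $u^-$ belongs to $\Hs$. Testing the equation with it and using $(Lu^+,u^-)\leq0$ gives $((L+q_1)u^-,u^-)\leq0$. Hence $u\geq0$. Next let $\phi\in C_c^\infty(\Omega)$ be real, put $U:=u+\epsilon$, and test the equation with $\phi^2/U$. Expanding the squares, we obtain
\[
\frac12\iint\bigg(\phi(x)\sqrt{\frac{U(y)}{U(x)}}-\phi(y)\sqrt{\frac{U(x)}{U(y)}}\bigg)^2K(x-y)\,dx\,dy=(L\phi,\phi)+\int_\Omega q_1\frac{u}{U}\phi^2\,dx .
\]
The right hand side stays bounded as $\epsilon\to0$. By Fatou's lemma, the set of $(x,y)\in\Omega\times\R^n$ with $u(x)=0<u(y)$ and $x-y\in\cC\cup-\cC$ is a null set. Consequently, if $u>0$ a.e.\ in an open set $B$, then $u>0$ a.e.\ in $\Omega\cap\cC(B)$.

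Let $O$ be the largest open subset of $\Omega$ in which $u>0$ a.e. Taking $B=\{f>0\}$ shows that $O\neq\emptyset$. Taking $B=O$ and using Lemma \ref{lem:conn} gives $O=\Omega$.
\end{proof}

\subsection{Antilocal kernels}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
By mollification, Definition \ref{def:anti} extends to compactly supported $H^s$ functions. Call an open set $O\subset\Omega$ \emph{good} if $(Tg,g')=0$ for all $g,g'\in C_c^\infty(O)$. By Lemma \ref{lem:test}, $Q=0$ a.e.\ in every good set.

The elements of $N(W_j)$ vanish in $\cC(W_j)$, so $C_c^\infty(\Omega\cap\cC(W_j))\subset X(W_j)$. By \eqref{eq:aless}, the set $O_0:=\Omega\cap\cC(W_1)\cap\cC(W_2)$ is good.

Let $O$ be good. We claim that $O':=\Omega\cap\cC(O)$, which contains $O$, is good as well. For every $g$ we have $(L+q_1)Tg=-QG_2g$ in $\Omega$, and the right hand side vanishes in $O$. By antilocality,
\[
Tg=0\text{ in }O\quad\Longrightarrow\quad Tg=0\text{ in }O' .
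\]
This applies to $g\in C_c^\infty(O)$. By the symmetry of $T$ it follows that $Tg'=0$ in $O$ for all $g'\in C_c^\infty(O')$. A second application proves the claim.

Iterating from $O_0$, we get an increasing sequence of good sets. By Lemma \ref{lem:conn} their union is $\Omega$.
\end{proof}

\section{Generic Kernels}\label{sec:generic}

We show that a small oscillating perturbation of the density copies a wave packet to prescribed positions. Let $\cA$ be as in Theorem \ref{thm:generic}. It is a complete metric space, and its smooth elements are dense.

The admissible densities are residual in $\cA$. In $L^1$, the set of densities whose zero set in the double cone has measure less than $1/k$ is open and dense. In $C^\infty$, so is the set of densities which are positive on a given compact subset of the double cone.

Fix a real, even $\varphi\in C_c^\infty(B_1(0))$ with $\|\varphi\|_{L^2}=1$, and let $\varphi_\rho:=\rho^{-n/2}\varphi(\cdot/\rho)$. For $\rho>0$ and $k\in\N$, fix $\chi_{\rho,k}\in C_c^\infty(\R^n\setminus\overline{B_\rho(0)})$ equal to one on $\{2\rho\leq|x|\leq k\}$.

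\begin{lem}\label{lem:copy}
Let $z_1,z_2\in\cC\cup-\cC$ be linearly independent if $n\geq3$, and equal if $n=2$. Let $Z:=\{\pm z_1,\pm z_2\}$, $\rho>0$ and $k\in\N$. Then the set of $a\in\cA$ for which there are $\gamma\in\R$ and $\zeta\in\R^n$ with $|\zeta|>k$ and
\begin{equation}\label{eq:copy}
\Big\|\chi_{\rho,k}\Big(\gamma L(E_\zeta\varphi_\rho)+\ell(\zeta)E_\zeta\sum_{z\in Z}\varphi_\rho(\cdot-z)\Big)\Big\|_{H^{-s}(\R^n)}<\frac1k
\end{equation}
is open and dense in $\cA$.
\end{lem}

\begin{proof}
For fixed $\gamma$ and $\zeta$, the left hand side of \eqref{eq:copy} is continuous in $a\in L^1(\Ss)$. So the set is open. To prove density, let $a_0\in\cA$ be smooth and choose $\omega\neq0$ orthogonal to $Z$.

\emph{Step 1: The perturbation.} For $z\in\{z_1,z_2\}$ choose linear coordinates $(t_1,t_2,t')\in\R\times\R\times\R^{n-2}$ in which $z=(1,0,0)$ and $\omega\cdot x=t_2$. On $\{t_1\neq0\}$ define
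\[
\psi_z:=\frac{t_2}{t_1}+\frac{|t'|^2}{2t_1^2}.
\]
This function is even and homogeneous of degree zero. The only critical point of $\psi_z-t_2$ is $z$, and the only critical point of $-\psi_z-t_2$ is $-z$. Both have critical value zero. The two Hessians are non-degenerate and negatives of each other, with signatures $n-2$ and $-(n-2)$ respectively.

Let $b_z\in\cA$ be smooth, with support in $\{t_1\neq0\}$ and $b_z(z/|z|)>0$. For $M\geq1$ put
\[
a_\lambda:=a_0+\lambda^{-M}\sum_{z\in\{z_1,z_2\}}b_z\Big(1+\cos\big(\lambda\psi_z-\tfrac\pi4(n-2)\big)\Big)\in\cA .
\]
Given a neighbourhood of $a_0$ in $\cA$, we can fix $M$ so that it contains $a_\lambda$ for all large $\lambda$. Let $L$, $K$ and $\ell$ correspond to $a_\lambda$.

\emph{Step 2: Stationary phase.} For $x$ near $\supp\chi_{\rho,k}$ we have
\[
L(E_{\lambda\omega}\varphi_\rho)(x)=-E_{\lambda\omega}(x)\int K(v)e^{-i\lambda\omega\cdot v}\varphi_\rho(x-v)\,dv ,
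\]
where $v$ ranges over a compact subset of $\R^n\setminus\{0\}$. The non-oscillating part of $K$ contributes $O(\lambda^{-\infty})$. We write each cosine as a sum of two exponentials and apply the method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{H90}. The phase shift $\frac\pi4(n-2)$ cancels the signature factors. So the critical points $z$ and $-z$ contribute with the same positive coefficient, and we can scale $b_z$ to make it equal to one. The integral then equals
\[
\lambda^{-M-n/2}\Big(\sum_{z\in Z}\varphi_\rho(x-z)+R_\lambda(x)\Big),\qquad \|\chi_{\rho,k}R_\lambda\|_{C^1}=O(\lambda^{-1}).
\]
The $C^1$ bound holds because derivatives in $x$ fall only on $\varphi_\rho$.

Take $\zeta=\lambda\omega$ and $\gamma=\lambda^{M+n/2}\ell(\zeta)$. Since $\ell(\zeta)=O(\lambda^{2s})$, it follows from \eqref{eq:peetre} that the left hand side of \eqref{eq:copy} is $O(\lambda^{s-1})$. Thus $a_\lambda$ satisfies \eqref{eq:copy} for large $\lambda$.
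\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $a$ be admissible and belong to the sets of Lemma \ref{lem:copy} for all rational $z_1,z_2,\rho$ and all $k$. Such densities are residual. Assume \eqref{eq:data}, extend $Q$ by zero to $\R^n$, and let
\[
\mathcal T:=\{(x_1,x_2,y):\ x_j\in W_j,\ z_j:=y-x_j\in\cC\cup-\cC\text{ for }j=1,2\}.
\]
If $n=2$ we impose $x_1=x_2$ throughout and regard $\mathcal T$ as an open subset of $\R^4$. Put $y^*:=x_1+x_2-y$.

\emph{Step 1: A reflection identity.} Let $\mathcal T'\subset\mathcal T$ consist of the triples for which $z_1,z_2$ are as in Lemma \ref{lem:copy} and $P:=(x_1+Z)\cup(x_2+Z)$ misses $\partial\Omega$. Since $\partial\Omega$ is a closed null set, $\mathcal T'$ is open and has full measure in $\mathcal T$. For these triples, $(x_1+Z)\cap(x_2+Z)$ consists exactly of the two points $y$ and $y^*$.

Take a rational triple in $\mathcal T'$. Let $\rho$ be rational and so small that $B_{2\rho}(x_j)\subset W_j$ and that the closed balls of radius $\rho$ around the points of $P$ are disjoint and miss $\partial\Omega$. Define
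\[
\phi_j:=\sum_{p\in(x_j+Z)\cap\Omega}\varphi_\rho(\cdot-p)\in C_c^\infty(\Omega).
\]
Let $\gamma_k$ and $\zeta_k$ be given by \eqref{eq:copy}, and put
\[
g_{j,k}:=-\gamma_kL\big(E_{\zeta_k}\varphi_\rho(\cdot-x_j)\big)\big|_\Omega\in X(W_j).
\]
For large $k$ we have $\chi_{\rho,k}(\cdot-x_j)=1$ on $\Omega$. Translating \eqref{eq:copy} by $x_j$ therefore shows that $g_{j,k}-\ell(\zeta_k)E_{\zeta_k}\phi_j\to0$ in $H^{-s}(\Omega)$. By \eqref{eq:aless} and Lemma \ref{lem:test},
\[
0=\int Q\phi_1\phi_2\,dx=(Q*\varphi_\rho^2)(y)+(Q*\varphi_\rho^2)(y^*).
\]
The bound on $\rho$ is locally uniform in $\mathcal T'$. By continuity, the last expression vanishes at every triple in $\mathcal T'$, for all small rational $\rho$. Letting $\rho\to0$ at Lebesgue points, we obtain
\begin{equation}\label{eq:reflect}
Q(y)+Q(x_1+x_2-y)=0\qquad\text{a.e.\ in }\mathcal T .
\end{equation}

\emph{Step 2: Conclusion.} We apply $\nabla_y+\nabla_{x_1}$ to \eqref{eq:reflect} in the sense of distributions. If $n=2$ we use $\nabla_y+\frac12\nabla_{x}$ instead, where $x=x_1=x_2$. This removes the second term and shows that $Q$ is locally constant in $Y:=\cC(W_1)\cap\cC(W_2)$.

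Every point of $Y$ lies in a convex open set $(x_1\pm\cC)\cap(x_2\pm\cC)\subset Y$, for some $x_j\in W_j$ and some choice of signs. If the signs agree, this set is unbounded. If they differ, its closure contains $x_1\in\Omega_e$. In both cases it meets $\Omega_e$, where $Q=0$. Hence $Q=0$ a.e.\ in $Y$.
\end{proof}

\section{Examples: Failure of Uniqueness and of Antilocality}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The directions $\vt=(y-x)/|y-x|$ with $y\in\oO$ and $x\in\overline W$ form a compact set on which $|\vt_1|\neq\alpha$. So there is $\alpha'\in(\alpha,1)$ such that $|\vt_1|\notin[\alpha,\alpha']$ on this set. Choose $\psi\in C^\infty(\R)$ with $\psi=0$ on $(-\infty,\alpha]$, $\psi>0$ on $(\alpha,\infty)$ and $\psi=1$ on $[\alpha',\infty)$. The density
\[
a(\vt):=|\vt_1|^{-n-2s}\,\psi(|\vt_1|)
\]
is smooth and admissible. Since $\Omega$ is connected, for each $x\in W$ the function $y\mapsto K(y-x)$ on $\Omega$ is either zero or equal to $|y_1-x_1|^{-n-2s}$. Hence $Lf|_\Omega$ depends only on $y_1$, for every $f\in C_c^\infty(W)$. In particular it is invariant under $R$.

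Both $K$ and $\Omega$ are invariant under $R$, so $G_{q\circ R}(g\circ R)=(G_qg)\circ R$. It follows that $(G_{q\circ R}g_1,g_2)=(G_qg_1,g_2)$ whenever $g_1$ and $g_2$ are invariant under $R$. The claim now follows from \eqref{eq:DN}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
$(i)$ After a rotation we are in the setting of Theorem \ref{thm:counter}. Take a ball $W$ with $\oO-\overline W\subset\cC$, and let $a$ be the density constructed above. Let $u=\partial_2v$ with $0\neq v\in C_c^\infty(\Omega)$. An integration by parts gives $Lu=-K*u=0$ in $W$. Also $u=0$ in $W$, but $u\not\equiv0$ in $\Omega\subset\cC(W)$.

$(ii)$ Write $L=L_++L_-$, where
\[
L_\pm v(x):=\int_{\pm\cC}\big(v(x)-v(x-z)-\mathbf 1_{|z|<1}\,z\cdot\nabla v(x)\big)K(z)\,dz .
\]
These are Fourier multipliers with symbols of size $O(1+|\zeta|^2)$, so they commute and preserve $\bigcap_rH^r(\R^n)$. Moreover, $\supp L_\pm v$ lies in the closure of $\supp v\pm\cC$. Let $0\leq\phi\in C_c^\infty(\R^n)$ with $\phi(0)>0$, and put
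\[
u:=(L_+-L_-)\phi,\qquad\text{so that}\qquad Lu=L_+^2\phi-L_-^2\phi .
\]
Both functions vanish outside $\supp\phi+(\overline{\cC}\cup-\overline{\cC})$. As $\cC$ is not a half-space, the complement of this set contains a ball $U$. Let $z\in\cC$ and let $t$ be large. Then $tz\in U+\cC$ and $tz\notin\supp\phi-\overline{\cC}$. Therefore $u(tz)=L_+\phi(tz)<0$.
\end{proof}

\end{document}
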